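\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath}

\def \le {\leqslant}
\def \ge {\geqslant}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sect}[1]{\vskip+0.5cm{\bf #1}\par\nopagebreak\vskip+0.3cm}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{Large}
\centerline{A short proof of two theorems on Dirichlet spectrum}
\end{Large}
\vskip+1cm

\sect{1. Dirichlet spectrum in the plane.}

Let us identify $\mathbb{R}^2$ with $\mathbb{C}$, so that the Euclidean norm
becomes the absolute value and $\mathbb{Z}^2$ becomes $\mathbb{Z}[i]$. The
irrationality measure function and the Dirichlet constant of a point
$\theta\in\mathbb{R}^2$ are
$$
\psi_\theta(t)=\min_{q\in\mathbb{Z},\ 1\le q\le t}\ \
\min_{p\in\mathbb{Z}[i]}\,|q\theta-p|,
\qquad
d(\theta)=\limsup_{t\to\infty}\, t\,\psi_\theta(t)^2 .
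$$
The values $d(\theta)$ with $\theta\notin\mathbb{Q}^2$ form the Dirichlet
spectrum $\mathbb{D}$. Mahler's theorem on lattice points in a cylinder
\cite{M} gives $d(\theta)\le 2/\sqrt3$, and Akhunzhanov and Shatskov \cite{AS}
proved that
$$
\mathbb{D}=\left[0,\frac{2}{\sqrt3}\right].
$$
The analogous spectrum is a segment in every dimension $n\ge2$. This was shown
by Schleischitz \cite{S} for the sup-norm and by Agin and Weiss \cite{AW} for
all norms.

\sect{2. Best approximations and their growth.}

For $\theta\notin\mathbb{Q}^2$ the step function $\psi_\theta$ is positive and
tends to zero. Put $q_0=1$ and let $q_1<q_2<\dots$ be the points where it
drops. These integers are the denominators of the {\it best approximations} to
$\theta$. Define
$$
D_\nu=q_\nu\,\psi_\theta(q_{\nu-1})^2,
\qquad
m(\theta)=\limsup_{\nu\to\infty}\frac{q_\nu}{q_{\nu-1}} .
$$
As $\psi_\theta$ is constant on $[q_{\nu-1},q_\nu)$, we have
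\begin{equation}\label{dD}
d(\theta)=\limsup_{\nu\to\infty}D_\nu,
\qquad
\inf_{t\ge1}\,t\,\psi_\theta(t)^2=\inf_{\nu\ge1}\,\frac{q_{\nu-1}}{q_\nu}D_\nu .
\end{equation}
The point $\theta$ is {\it badly approximable} if the last infimum is positive.

Akhunzhanov and Moshchevitin \cite{AM} refined the method of \cite{AS} so as to
control $d(\theta)$ and the ratios $q_\nu/q_{\nu-1}$ at the same time. Agin
\cite{A} carried the same geometric method over to other norms in the plane,
with ratios tending to infinity. The topological argument of \cite{AW}
prescribes $d(\theta)$, but does not prescribe the ratios.

\sect{3. Main results.}

We give a short proof of both main theorems of \cite{AM}.

\vskip+0.3cm
{\bf Theorem 1.} {\it Suppose that $0\le\lambda\le 2/\sqrt3$ and that the
function $\varphi$ increases to $+\infty$. Then there is a point
$\theta\in\mathbb{R}^2\setminus\mathbb{Q}^2$ with

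\noindent 1) $d(\theta)=\lambda$;

\noindent 2) $q_\nu/q_{\nu-1}\ge\varphi(\nu)$ for every $\nu\ge1$, and hence
$m(\theta)=\infty$.}

\vskip+0.3cm
{\bf Theorem 2.} {\it Suppose that $0<\varepsilon<\lambda\le 2/\sqrt3$. Then
there is a badly approximable point $\theta\in\mathbb{R}^2$ with

\noindent 1) $\lambda-\varepsilon\le d(\theta)\le\lambda$;

\noindent 2) $m(\theta)\le 3000\,\varepsilon^{-2}$.}
\vskip+0.3cm

In \cite{AM} the denominators are numbered from $1$, and Theorem 2 is stated
for $\varepsilon<1/250$ with the constant $10^6$ in place of $3000$.

The proof in \cite{AM} carries six conditions on integer points and cylinders
through an induction. It relies on eight lemmas, mostly about ellipses,
hyperbolas and an auxiliary mapping $F$, and it treats the values below and
above $1$ separately. We do not use or reprove these auxiliary statements.
Our induction carries one inequality for one complex number $\tau_\nu$, the
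shape of the projection of $\mathbb{Z}^3$ along the last constructed vector.
By identity (\ref{moeb}) below, the candidates for the next shape are closely
spaced on a straight line of small slope. So one of them is close, modulo $1$,
to the shape we want. The best approximations are identified only once, for the
limit point. No result quoted above is used.

Several ingredients are not new. The recurrence (\ref{rec}) and the passage to
a limit of rational points come from \cite{AS,AM}, and the initial vectors are
chosen as in \cite{A}. The exclusion of $\pmb{w}_\nu-\pmb{w}_{\nu-1}$ by a sign
condition appears in \cite{AM}. The description of best approximations through
the projected lattice follows Cheung \cite[Section 2]{C}; Cheung and Chevallier
\cite[Section 9]{CC} use such lattices in an inductive construction. The
imaginary part of (\ref{moeb}) corresponds to the mapping $F$ of \cite{AS}, and
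a related ${\rm SL}_2(\mathbb{R})$-cocycle occurs in the work of Cheung, Wang
and Zhang \cite{CWZ} on Lagrange spectra. The simplification comes from using
the real and imaginary parts of (\ref{moeb}) together.

Sections 4 and 5 set up the construction and state Theorem 3, which says that
it can be carried out. Theorems 1 and 2 are derived in Section 6, and Theorem 3
is proved in Section 7.

\sect{4. Parameters.}

We fix tolerances $\delta_1\ge\delta_2\ge\dots>0$ and target values
$\lambda_1,\lambda_2,\dots$ such that
\begin{equation}\label{par}
\delta_\nu\le\lambda_\nu\le\frac{2}{\sqrt3}-5\delta_\nu,\qquad \nu\ge1 .
\end{equation}
Put $\lambda_0=1$ and $M_\nu=\lambda_\nu/(\lambda_{\nu-1}\delta_\nu^2)$. From
(\ref{par}) we get
\begin{equation}\label{par1}
\delta_\nu<\frac15,\qquad
\lambda_\nu\le\frac{2}{\sqrt3}\,(1-4\delta_\nu),\qquad
2M_\nu\ge\frac1{\delta_\nu}.
\end{equation}

\sect{5. Inductive construction.}

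We write points of $\mathbb{Z}^3$ as $\pmb{w}=(q,p)$ with $q\in\mathbb{Z}$,
$p\in\mathbb{Z}[i]$. Starting from
$$
\pmb{w}_{-2}=(0,i),\qquad \pmb{w}_{-1}=(0,1),\qquad \pmb{w}_0=(1,0),
$$
we define
\begin{equation}\label{rec}
\pmb{w}_\nu=(q_\nu,p_\nu)
=a_\nu\pmb{w}_{\nu-1}+b_\nu\pmb{w}_{\nu-2}+\pmb{w}_{\nu-3},\qquad \nu\ge1,
\end{equation}
where the integers $a_\nu,b_\nu$ will be chosen so that $q_\nu>0$. (Lemma 2
will show that this use of the symbol $q_\nu$ agrees with Section 2.) Any three
consecutive vectors form a basis of $\mathbb{Z}^3$.

For $\nu\ge0$ let $v_\nu=p_\nu/q_\nu$, and let $L_\nu(q,p)=p-qv_\nu$ be the
projection onto $\mathbb{C}$ along $\pmb{w}_\nu$. Put
$$
e_\nu=L_\nu(\pmb{w}_{\nu-1})\ne0,\qquad
\tau_\nu=\frac{L_\nu(\pmb{w}_{\nu-2})}{e_\nu},\qquad
h_\nu=\im\tau_\nu .
$$
In particular $e_0=1$ and $\tau_0=i$. The volume preserving map
$(q,p)\mapsto(q,L_\nu(q,p))$ sends the basis
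$\pmb{w}_\nu,\pmb{w}_{\nu-1},\pmb{w}_{\nu-2}$ to $(q_\nu,0)$,
$(q_{\nu-1},e_\nu)$, $(q_{\nu-2},\tau_\nu e_\nu)$. Therefore
\begin{equation}\label{vol}
q_\nu|e_\nu|^2|h_\nu|=1 .
\end{equation}
For $\nu\ge1$ the definition of $e_\nu$ reads
\begin{equation}\label{dif}
v_\nu-v_{\nu-1}=-\frac{e_\nu}{q_{\nu-1}},
\end{equation}
and we put $\zeta_\nu=-e_\nu/e_{\nu-1}$. We need three properties.

\vskip+0.3cm\noindent
Condition 1) \ $|\tau_\nu-\sigma_\nu|\le\delta_\nu/\lambda_\nu$ for some
$\sigma_\nu\in\mathbb{Z}+\frac12+\frac{i}{\lambda_\nu}$.

\vskip+0.3cm\noindent
Condition 2) \ $|\zeta_\nu|\le\frac58\,\delta_\nu$ and
$|\arg\zeta_\nu|\le\frac\pi4$.

\vskip+0.3cm\noindent
Condition 3) \ $2M_\nu\le q_\nu/q_{\nu-1}\le30M_\nu$.

\vskip+0.3cm
{\bf Theorem 3.} {\it For any parameters as in Section 4, the integers
$a_\nu,b_\nu$ can be chosen so that Conditions 1) -- 3) hold for all
$\nu\ge1$.}
\vskip+0.3cm

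Note that taking imaginary parts in Condition 1) gives
\begin{equation}\label{h}
|\lambda_\nu h_\nu-1|\le\delta_\nu<\frac15 .
\end{equation}

\sect{6. Proof of Theorems 1 and 2.}

Take a sequence provided by Theorem 3. In the proofs of the two lemmas we fix
$\nu\ge1$ and write $\delta=\delta_\nu$.

\vskip+0.3cm
{\bf Lemma 1.} {\it If $u\in\mathbb{Z}+\mathbb{Z}\tau_\nu$ and $u\ne0,\pm1$,
then $|u|\ge1+2\delta_\nu$.}
\vskip+0.3cm

Proof. Let $u=l+n\tau_\nu$. If $n=0$, then $|u|\ge2$. Otherwise consider
$u^*=l+n\sigma_\nu$. By Condition 1),
$|u-u^*|\le\delta|n|/\lambda_\nu\le\delta|u^*|$. For $|n|=1$ we have
$|\re u^*|\ge\frac12$ and $|\im u^*|=1/\lambda_\nu$, while for $|n|\ge2$ we
have $|u^*|\ge2/\lambda_\nu$. In both cases Cauchy's inequality and
(\ref{par1}) give
$$
|u^*|\ge\sqrt{\frac14+\frac1{\lambda_\nu^2}}
\ge\frac14+\frac{\sqrt3}{2\lambda_\nu}
\ge\frac14+\frac{3}{4(1-4\delta)}=\frac{1-\delta}{1-4\delta}.
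$$
So $|u|\ge(1-\delta)^2/(1-4\delta)\ge1+2\delta$. $\Box$

\vskip+0.3cm
{\bf Lemma 2.} {\it The points $v_\nu$ converge to a point
$\theta\notin\mathbb{Q}^2$. The denominators of its best approximations are
exactly $q_0,q_1,q_2,\dots$, and}
$$
|D_\nu-\lambda_\nu|\le2\delta_\nu\lambda_\nu,\qquad \nu\ge1 .
$$

Proof. Put $s=q_{\nu-1}/q_\nu$. By Condition 3) and (\ref{par1}) we have
$0<s\le\delta<\frac15$. By (\ref{dif}) and Condition 2), each difference
$v_{j+1}-v_j$ is at least five times smaller in absolute value than the
previous one. So the limit $\theta$ exists, and
$\theta-v_\nu=(v_{\nu+1}-v_\nu)(1+\kappa)$ with $|\kappa|\le\frac14$. Consider
$$
\eta=\frac{q_\nu(\theta-v_\nu)}{e_\nu}=\zeta_{\nu+1}(1+\kappa).
$$
Since $\delta_{\nu+1}\le\delta$ and $|\arg(1+\kappa)|<\frac\pi4$, Condition 2)
shows that
$$
|\eta|\le\delta,\qquad \re\eta>0 .
$$
Every integer point can be written as
$\pmb{w}=(q,p)=k\pmb{w}_\nu+l\pmb{w}_{\nu-1}+n\pmb{w}_{\nu-2}$ with
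$k,l,n\in\mathbb{Z}$. As $p-q\theta=L_\nu(\pmb{w})-q(\theta-v_\nu)$, its
normalised error is
$$
E(\pmb{w})=\frac{|p-q\theta|}{|e_\nu|}=\left|u-\frac{q}{q_\nu}\,\eta\right|,
\qquad\text{where}\quad u=l+n\tau_\nu .
$$
In particular
$$
E(\pmb{w}_\nu)=|\eta|<|1-s\eta|=E(\pmb{w}_{\nu-1}).
$$
We claim that $E(\pmb{w})\ge E(\pmb{w}_{\nu-1})$ whenever $0<q<q_\nu$. Since
$\tau_\nu$ is not real, $u$ determines $\pmb{w}$ modulo
$\mathbb{Z}\pmb{w}_\nu$. So $u=0$ is impossible, and $u=1$ means that
$\pmb{w}=\pmb{w}_{\nu-1}$. If $u=-1$, then
$\pmb{w}=\pmb{w}_\nu-\pmb{w}_{\nu-1}$ and
$$
E(\pmb{w})^2-E(\pmb{w}_{\nu-1})^2=|1+(1-s)\eta|^2-|1-s\eta|^2
=2\re\eta+(1-2s)|\eta|^2>0 .
$$
For any other $u$, Lemma 1 gives
$E(\pmb{w})\ge|u|-|\eta|\ge1+\delta\ge|1-s\eta|$. The claim follows.

Thus $\psi_\theta$ is equal to $|e_\nu|\,|1-s\eta|>0$ on $[q_{\nu-1},q_\nu)$
and drops at $q_\nu$. This holds for every $\nu\ge1$, and $q_0=1$. Hence
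$\theta\notin\mathbb{Q}^2$, and we have found all its best approximations.
Finally, by (\ref{vol}),
$$
\frac{D_\nu}{\lambda_\nu}=\frac{|1-s\eta|^2}{\lambda_\nu h_\nu}.
$$
Using $|s\eta|\le\delta^2$, inequality (\ref{h}) and $\delta<\frac15$, we obtain
$$
1-2\delta\le\frac{(1-\delta^2)^2}{1+\delta}\le\frac{D_\nu}{\lambda_\nu}
\le\frac{(1+\delta^2)^2}{1-\delta}\le1+2\delta .\quad\Box
$$

\vskip+0.3cm
Proof of Theorem 1. Take $\delta_\nu=1/\max(\nu+5,\varphi(\nu))$. These numbers
are at most $\frac16$ and tend monotonically to zero. Let $\lambda_\nu$ be the
point of the non-empty segment $[\delta_\nu,\,2/\sqrt3-5\delta_\nu]$ nearest to
$\lambda$. Then $\lambda_\nu\to\lambda$, so $D_\nu\to\lambda$ by Lemma 2, and
$d(\theta)=\lambda$ by (\ref{dD}). Condition 3) and (\ref{par1}) give
$q_\nu/q_{\nu-1}\ge1/\delta_\nu\ge\varphi(\nu)$ for all $\nu\ge1$. $\Box$

\vskip+0.3cm
Proof of Theorem 2. Take $\delta_\nu=\varepsilon/10$ and
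$\lambda_\nu=\lambda-\varepsilon/2$ for all $\nu\ge1$. Then (\ref{par}) holds
and $2\delta_\nu\lambda_\nu<\varepsilon/2$. By Lemma 2 every $D_\nu$ lies in
$[\lambda-\varepsilon,\lambda]$, and hence so does $d(\theta)$. For $\nu\ge2$
we have $M_\nu=100\,\varepsilon^{-2}$, so
$q_\nu/q_{\nu-1}\le3000\,\varepsilon^{-2}$ by Condition 3). By (\ref{dD}),
$\theta$ is badly approximable. $\Box$

\sect{7. Inductive step.}

It remains to prove Theorem 3. Let $\nu\ge1$ and suppose that the vectors up to
$\pmb{w}_{\nu-1}$ have been chosen. Write $h=h_{\nu-1}$. Apart from
$q_{\nu-1}>0$, all we need from the earlier steps is
\begin{equation}\label{hyp}
\frac45\le\lambda_{\nu-1}h\le\frac65 .
\end{equation}
This follows from (\ref{h}) for $\nu\ge2$, and from $\lambda_0=h_0=1$ for
$\nu=1$. It implies that $h>\frac12$.

\vskip+0.3cm
{\bf Lemma 3.} {\it Let $a_\nu,b_\nu$ be any integers for which $q_\nu>0$. Put
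$z=b_\nu+\tau_{\nu-1}$ and $A=q_\nu/q_{\nu-1}$. Then $\zeta_\nu=z/A$ and}
\begin{equation}\label{moeb}
\tau_\nu=\frac{q_{\nu-2}}{q_{\nu-1}}-\frac{A}{z}.
\end{equation}

Proof. Applying $L_{\nu-1}$ to (\ref{rec}) we get
$q_\nu(v_\nu-v_{\nu-1})=ze_{\nu-1}$. By (\ref{dif}) this means that
$-Ae_\nu=ze_{\nu-1}$, which is the first assertion. Next,
$$
L_\nu(\pmb{w}_{\nu-2})=L_{\nu-1}(\pmb{w}_{\nu-2})-q_{\nu-2}(v_\nu-v_{\nu-1})
=e_{\nu-1}+\frac{q_{\nu-2}}{q_{\nu-1}}\,e_\nu ,
$$
and division by $e_\nu$ gives (\ref{moeb}). $\Box$

\vskip+0.3cm
We first choose $b_\nu$. Put $X=2h\lambda_\nu/\delta_\nu$, so that $X\ge2h>1$
by (\ref{par}). Take the integer $b_\nu$ for which
$$
z=b_\nu+\tau_{\nu-1}=x+ih,\qquad X\le x<X+1 .
$$
Then $0<h\le X\le x\le2X$, and so $X^2\le|z|^2\le5X^2$.

To choose $a_\nu$, consider the straight line
$$
T(A)=\frac{q_{\nu-2}}{q_{\nu-1}}-\frac Az,\qquad A\in\mathbb{R}.
$$
Its slope is $-h/x$. So it crosses the vertical lines $\re\tau=n+\frac12$,
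$n\in\mathbb{Z}$, at heights which form a two-sided arithmetic progression with
difference $h/x$. One of the crossing points is therefore within $h/(2x)$ of a
point $\sigma_\nu\in\mathbb{Z}+\frac12+\frac{i}{\lambda_\nu}$. As $a_\nu$ runs
through $\mathbb{Z}$, the number
$$
A=\frac{q_\nu}{q_{\nu-1}}=a_\nu+\frac{b_\nu q_{\nu-2}+q_{\nu-3}}{q_{\nu-1}}
$$
runs through a translate of $\mathbb{Z}$, and $T(A)$ moves along the whole line
in steps of length $1/|z|\le1/x$. Take $a_\nu$ for which $T(A)$ is nearest to
the crossing point just found. Then
$$
|T(A)-\sigma_\nu|\le\frac{h+1}{2x}\le\frac{2h}{X}
=\frac{\delta_\nu}{\lambda_\nu}.
$$
In particular $Ah/|z|^2=\im T(A)>0$, so $q_\nu>0$. By Lemma 3 we have
$\tau_\nu=T(A)$. This proves Condition 1), and with it (\ref{h}).

The other two conditions follow from the equality $A=h_\nu|z|^2/h$. The number
$\zeta_\nu=z/A$ has the same argument as $z$, which lies in $(0,\frac\pi4]$, and
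$$
|\zeta_\nu|=\frac{h}{h_\nu|z|}\le\frac{h}{h_\nu X}
=\frac{\delta_\nu}{2\lambda_\nu h_\nu}\le\frac58\,\delta_\nu .
$$
This is Condition 2). Finally,
$$
\frac{A}{M_\nu}=4\,(\lambda_{\nu-1}h)\,(\lambda_\nu h_\nu)\,\frac{|z|^2}{X^2}.
$$
By (\ref{hyp}) and (\ref{h}), the right-hand side lies between
$4\cdot(4/5)^2>2$ and $20\cdot(6/5)^2<30$. This is Condition 3), and Theorem 3
is proved. $\Box$

\end{document}
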